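\documentclass[12pt]{article}

\usepackage{amsfonts,amssymb,latexsym,amsmath}
\usepackage[margin=1in]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}

\newenvironment{proof}
{\par\addvspace{0.3cm}\noindent{\rm Proof. }}
{\nopagebreak\mbox{}\hfill $\Box$\par\addvspace{0.25cm}}

\newcommand{\T}{\mathbb{T}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\bA}{\mathbf{A}}
\newcommand{\HomXT}{\mathrm{Hom}(\Xi,\mathbb{T})}
\DeclareMathOperator{\trace}{trace}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\diag}{diag}

\numberwithin{equation}{section}

\begin{document}

\title{A short proof of the determinant asymptotics for finite sections of operators with almost periodic diagonals}
\author{Claude}
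\date{Autonomous unpublished manuscript}
\maketitle

\vspace*{-8ex}
\begin{abstract}
Let $A$ be a finite product of exponentials in a weighted Wiener algebra of operators on $l^2(\Z)$ with almost periodic diagonals. Ehrhardt and Zhou proved a Szeg\H{o}--Widom limit theorem for the finite sections of $A$, in an abstract, a fractal, and a uniform version. We derive all three by computing the determinant of one product of two operators in two ways. The argument also gives an error bound, and it uses neither the rigidity nor the countability assumption of the original statements.
\end{abstract}

\section{Introduction}

{\bf Determinants of finite sections.}\
By the strong Szeg\H{o}--Widom limit theorem \cite{Sz,Wi}, the block Toeplitz matrices $T_n(a)$ of a smooth and regular symbol $a$ satisfy
\[
\lim_{n\to\infty}\frac{\det T_n(a)}{G[a]^n}=\det T(a)T(a^{-1}),
\]
where $G[a]$ is the geometric mean of $\det a$. If the constant diagonals are replaced by almost periodic ones, the determinant of a finite section depends on its position as well as on its size. Let $P_{n_1,n_2}$ be the projection of $l^2(\Z)$ onto the coordinates $n_1\le k<n_2$. For $A=e^{A_1}\cdots e^{A_r}$, with $A_1,\dots,A_r$ in a weighted Wiener algebra of such operators, Ehrhardt and Zhou \cite{EZ} proved that
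\begin{equation}\label{intro}
\frac{\det P_{n_1,n_2}AP_{n_1,n_2}}{G^{n_2-n_1}}-\Theta_{A,1}(\tau_{n_1})\,\Theta_{A,2}(\tau_{n_2})\to0
\qquad\text{as } n_2-n_1\to\infty .
\end{equation}
Here $\Theta_{A,1}$ and $\Theta_{A,2}$ are explicit continuous functions on a compact group, and $\tau_n$ is the image of $n$ in that group. This is the \emph{uniform version} of their limit theorem. They deduce it from a \emph{fractal version}, which concerns limits along special sequences of endpoints, and that from an \emph{abstract version} for general operator algebras. These are Theorems 6.4, 5.4, and 5.3 of \cite{EZ}. We prove all three, with the same constants, using only basic facts about trace class operators.

\bigskip
{\bf Earlier work.}\
The results of \cite{EZ} extend those of Ehrhardt, Roch, and Silbermann \cite{ERS}, and both papers follow Ehrhardt's algebraic approach \cite{Eh}. The proof in \cite{EZ} constructs a Banach algebra of matrix sequences, an ideal in it, and homomorphisms into two further Banach algebras. It then invokes a limit formula for determinants with perturbations in two corners and an identity between two operator determinants. The uniform version is reached by a diagonal subsequence argument. We know of no other proof of these theorems.

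For Toeplitz matrices there are short proofs based on Jacobi's identity for complementary minors; see Basor and Widom \cite{BaW}, B\"ottcher and Widom \cite{BoW}, the survey \cite{BEV}, and the recent extension \cite{Pe}. They start from a Wiener--Hopf factorization and require invertible Toeplitz operators. The hypotheses of \cite{EZ} provide neither, and the constants in \eqref{intro} can vanish.

Single exponentials of band operators have also been treated without translation invariance. Breuer and Duits \cite{BD} obtain limits of the normalized determinants along right limits, for small multiples of the exponent. Klich and Rajagopal \cite{KR} show that the two ends of a long interval decouple, and they indicate an extension to rapidly decaying exponents.

\bigskip
{\bf Method of proof: one determinant computed in two ways.}\
Let $Q$ and $R$ be the projections onto the coordinates $k\ge n_1$ and $k\ge n_2$, and let $P=Q-R$. Then
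\[
QAQ\,(P+QA^{-1}R)=QAP+R-K,\qquad K=QA(I-Q)A^{-1}R .
\]
The operator $QAP+R$ is block triangular, and its determinant is $\det PAP$. After a normalization, the two factors on the left give exactly the two operator determinants in the limit. The remainder $K$ is small because $(I-Q)A^{-1}R$ involves only entries of $A^{-1}$ at distance greater than $n_2-n_1$ from the main diagonal. None of the steps of \cite{EZ} listed above is needed.

Two ideas are borrowed. The triangular factor $P+QA^{-1}R$ is modelled on the usual proof of Jacobi's identity (see \cite{BaW} and \cite[Sect.~2]{BEV}). The normalization by exponentials of compressions comes from \cite{Eh,ERS,EZ}. The setting of Section~\ref{sec:2} is that of \cite{ERS,EZ}, and the preparatory facts (Propositions~\ref{p:W} and~\ref{p:trace}, Lemmas~\ref{l:trace} and~\ref{l:one}) are known in essence. We prove them in full. The new step is Proposition~\ref{p:main}.

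\bigskip
{\bf Operator determinants.}\
We write $\cC_1$ for the trace class, $\|\cdot\|_1$ for its norm, and $\|\cdot\|$ for the operator norm. We use the following standard facts; see \cite[Ch.~IV]{GK} and \cite[Ch.~3]{Si}. The determinant on $I+\cC_1$ is multiplicative and invariant under similarity. For a block triangular operator in $I+\cC_1$ it is the product of the determinants of the diagonal blocks. If $V(t)\in I+\cC_1$ is invertible and differentiable in trace norm, then $(\det V)'=\det V\cdot\trace(V'V^{-1})$. Finally,
\begin{equation}\label{lip}
|\det(I+X)-\det(I+Y)|\le\|X-Y\|_1\exp(1+\|X\|_1+\|Y\|_1),\qquad X,Y\in\cC_1 .
\end{equation}

\bigskip
{\bf Outline of the paper.}\
Section~\ref{sec:2} sets up the algebras. Section~\ref{sec:3} contains the main estimate, and Section~\ref{sec:4} derives the three limit theorems from it. Section~\ref{sec:5} records some special cases.

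\section{Banach algebras of operators on $\boldsymbol{l^2(\Z)}$}
\label{sec:2}

Let $\{\delta_j\}$ be the standard basis of $l^2(\Z)$, let $U_n\delta_j=\delta_{j+n}$, and put $\cU^nX=U_{-n}XU_n$. Let $Q_n$ be the projection onto the coordinates $k\ge n$, so that $P_{n_1,n_2}=Q_{n_1}-Q_{n_2}$ and $\cU^nQ_m=Q_{m-n}$. For an orthogonal projection $\Pi$ we write
\[
\Pi^\perp=I-\Pi,\qquad T_\Pi(X)=\Pi X\Pi|_{\im\Pi},\qquad T(X)=T_{Q_0}(X).
\]
Determinants and traces of finite sections are taken on $\im P_{n_1,n_2}$.

\bigskip
{\bf Suitability, shift-invariance, and fractal sequences.}\
Let $\cR$ be a Banach algebra of bounded operators on $l^2(\Z)$ which is unital, that is, contains $I$. It is \emph{suitable} if $\|X\|\le\|X\|_\cR$ and, for some constant $\mu$,
\begin{equation}\label{suit}
\|Q_0XQ_0^\perp YQ_0\|_1\le\mu\|X\|_\cR\|Y\|_\cR,\qquad
\|Q_0^\perp XQ_0YQ_0^\perp\|_1\le\mu\|X\|_\cR\|Y\|_\cR
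\end{equation}
for all $X,Y\in\cR$. Up to unitary equivalence, these two operators are the Hankel products $H(X)H(\widetilde Y)$ and $H(\widetilde X)H(Y)$ of \cite{EZ}. We abbreviate
\[
\Gamma(X,Y)=Q_0XQ_0^\perp YQ_0 .
\]
The algebra is \emph{shift-invariant} if each $\cU^n$ maps it isometrically onto itself. Then \eqref{suit} holds with every $Q_n$ in place of $Q_0$. An integer sequence $h$ is \emph{fractal for $\cR$ with associated map $\cU$} if $\cU^{h(n)}X\to\cU X$ in $\cR$ for each $X\in\cR$. Such a map $\cU$ is an isometric unital homomorphism.

We take $\|\cdot\|_\cR$ to be submultiplicative. If it is so only up to a constant greater than one, we multiply it by that constant, which preserves all the properties above.

\bigskip
{\bf The weighted Wiener algebras.}\
Let $\Xi$ be a subgroup of $\R/\Z$. A weight $\beta$ on $\Xi$ is \emph{admissible} if $1\le\beta(\xi+\eta)\le\beta(\xi)\beta(\eta)$ for all $\xi,\eta\in\Xi$. It is \emph{compatible} if there is $C_\beta>0$ with $\beta(\xi)\operatorname{dist}(\xi,\Z)\ge C_\beta$ for all $\xi\ne0$. Fix an admissible weight $\beta$ and numbers $\alpha_1,\alpha_2\ge0$ with $\alpha_1+\alpha_2=1$, and put
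\[
\alpha(k)=(1+k)^{\alpha_1},\qquad\alpha(-k)=(1+k)^{\alpha_2},\qquad k\ge0 .
\]
Let $e_\xi(j)=e^{2\pi ij\xi}$, and let $V_{k,\xi}=(e_\xi I)U_k$ be the shift $U_k$ followed by multiplication by $e_\xi$. The algebra $\cW=\cW_{\alpha_1,\alpha_2}(APW(\Z,\Xi,\beta))$ of \cite{EZ} consists of the operators
\[
X=\sum_{k\in\Z}\sum_{\xi\in\Xi}x_{k,\xi}V_{k,\xi}
\qquad\text{with}\qquad
\|X\|_\cW=\sum_{k,\xi}\alpha(k)\beta(\xi)|x_{k,\xi}|<\infty .
\]
The numbers $x_{k,\xi}$ are determined by $X$, being the Fourier coefficients of its $k$-th diagonal. For $N\ge0$ define the tail
\[
\rho_N(X)=\sum_{l>N}\sum_{\xi\in\Xi}\alpha(-l)|x_{-l,\xi}| .
\]
It is at most $\|X\|_\cW$ and tends to zero as $N\to\infty$.

Let $\HomXT$ be the group of homomorphisms from $\Xi$ to the unit circle, with the topology of pointwise convergence, and let $\tau_n(\xi)=e^{2\pi in\xi}$. An integer sequence $h$ is \emph{fractal for $\Xi$ with associated $\tau$} if $\tau_{h(n)}\to\tau$ in $\HomXT$. For $\tau\in\HomXT$ put
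\[
\cU^\tau X=\sum_{k,\xi}\tau(\xi)\,x_{k,\xi}V_{k,\xi},
\]
and note that $\rho_N(\cU^\tau X)=\rho_N(X)$.

\begin{prop}\label{p:W}
$\cW$ is a unital, suitable, and shift-invariant Banach algebra. Moreover,
\begin{itemize}
\item[(a)] each $\cU^\tau$ is an isometric automorphism of $\cW$, we have $\cU^{\tau_n}=\cU^n$, and $\tau\mapsto\cU^\tau X$ is continuous for each $X\in\cW$;
\item[(b)] $\|\Gamma(X,Y)Q_N\|_1\le\|X\|_\cW\,\rho_N(Y)$ for all $X,Y\in\cW$ and $N\ge0$.
\end{itemize}
\end{prop}
\begin{proof}
The operators $V_{k,\xi}$ are unitary and satisfy
\[
V_{k,\xi}V_{l,\eta}=e^{-2\pi ik\eta}V_{k+l,\xi+\eta},\qquad \cU^nV_{k,\xi}=\tau_n(\xi)V_{k,\xi}.
\]
The weights $\alpha$ and $\beta$ are submultiplicative and at least one. Hence the weighted $l^1$-space $\cW$ is a unital Banach algebra with $\|X\|\le\|X\|_\cW$, each $\cU^\tau$ is an isometric automorphism, and $\cU^{\tau_n}=\cU^n$. The series for $\cU^\tau X$ has terms continuous in $\tau$ and converges uniformly. This proves (a) and shift-invariance.

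The contraction $Q_0V_{k,\xi}Q_0^\perp V_{-l,\eta}Q_N$ annihilates $\delta_j$ unless $j\ge N$ and $l-k\le j<l$. So it vanishes unless $k>0$ and $l>N$. In that case its rank, and hence its trace norm, is at most
\[
\min(k,l)\le k^{\alpha_1}l^{\alpha_2}\le\alpha(k)\alpha(-l).
\]
Summing over the terms of $X$ and $Y$ gives (b), and the case $N=0$ gives the first inequality in \eqref{suit} with $\mu=1$. Likewise, $Q_0^\perp V_{-l,\xi}Q_0V_{k,\eta}Q_0^\perp$ annihilates $\delta_j$ unless $j<0$ and $-k\le j<l-k$. It vanishes unless $k,l>0$, and then its rank is at most $\min(k,l)$. This gives the second inequality.
\end{proof}

Compatibility is used only in the following formula for traces (compare \cite[Thm.~2.3]{EZ}).

\begin{prop}\label{p:trace}
Let $\beta$ be admissible and compatible, and let $a=\sum_\xi a_\xi e_\xi$ be the main diagonal of $X\in\cW$. Then
\[
F_a(\tau)=\sum_{\xi\ne0}\frac{a_\xi\,\tau(\xi)}{1-e^{2\pi i\xi}}
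\]
is bounded and continuous on $\HomXT$, and for all $n_1<n_2$,
\begin{equation}\label{trace}
\trace P_{n_1,n_2}XP_{n_1,n_2}=(n_2-n_1)\,a_0+F_a(\tau_{n_1})-F_a(\tau_{n_2}).
\end{equation}
\end{prop}
\begin{proof}
The series converges uniformly because $|1-e^{2\pi i\xi}|\ge4\operatorname{dist}(\xi,\Z)\ge4C_\beta/\beta(\xi)$. The trace equals $\sum_\xi a_\xi\sum_{j=n_1}^{n_2-1}e^{2\pi ij\xi}$, and summing the geometric progressions gives \eqref{trace}.
\end{proof}

\section{An estimate for the determinants of finite sections}
\label{sec:3}

In this section $\cR$ is any unital, suitable, and shift-invariant Banach algebra. Given $\bA=(A_1,\dots,A_r)\in\cR^r$, put
\[
A=e^{A_1}\cdots e^{A_r},\qquad s=\|A_1\|_\cR+\dots+\|A_r\|_\cR .
\]
For an orthogonal projection $\Pi$ define the following operators on $\im\Pi$:
\[
E_\Pi=e^{T_\Pi(A_1)}\cdots e^{T_\Pi(A_r)},\qquad
B_\Pi=T_\Pi(A)\,E_\Pi^{-1},\qquad
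C_\Pi=E_\Pi\,T_\Pi(A^{-1}).
\]
The operator norms of $A^{\pm1}$ and $E_\Pi^{\pm1}$ are at most $e^s$.

\begin{lem}\label{l:trace}
Let $\Pi$ be one of the projections $Q_n$ or $P_{n_1,n_2}$. Then $B_\Pi-I$ and $C_\Pi-I$ have trace norm at most $2\mu se^{2s}$, and they depend continuously on $\bA\in\cR^r$ in that norm.
\end{lem}
\begin{proof}
For $X,Y\in\cR$ we have
\[
\|T_\Pi(XY)-T_\Pi(X)T_\Pi(Y)\|_1=\|\Pi X\Pi^\perp Y\Pi\|_1\le2\mu\|X\|_\cR\|Y\|_\cR .
\]
For $\Pi=Q_n$ this follows from \eqref{suit}. For $\Pi=P_{n_1,n_2}$, write $\Pi^\perp=Q_{n_1}^\perp+Q_{n_2}$ and use the first inequality of \eqref{suit} at $n_1$ and the second at $n_2$. By induction on $k$,
\[
\|T_\Pi(X_1\cdots X_k)-T_\Pi(X_1)\cdots T_\Pi(X_k)\|_1\le2\mu k\,\|X_1\|_\cR\cdots\|X_k\|_\cR .
\]
In particular, this multilinear expression is a continuous map from $\cR^k$ to $\cC_1$. Now expand
\[
T_\Pi(A)-E_\Pi=\sum_{k_1,\dots,k_r\ge0}
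\frac{T_\Pi(A_1^{k_1}\cdots A_r^{k_r})-T_\Pi(A_1)^{k_1}\cdots T_\Pi(A_r)^{k_r}}{k_1!\cdots k_r!}.
\]
The trace norms of the terms of total degree $k$ add up to at most $2\mu ks^k/k!$. So the series converges in $\cC_1$, uniformly for bounded $s$. Its sum is continuous in $\bA$ and has trace norm at most $2\mu se^s$. The same holds for $T_\Pi(A^{-1})-E_\Pi^{-1}$, as one sees by replacing $\bA$ with $(-A_r,\dots,-A_1)$. It remains to multiply by $E_\Pi^{-1}$ and $E_\Pi$, respectively.
\end{proof}

By the lemma and \eqref{lip}, the determinants
\begin{align*}
\Delta_1(\bA)&=\det B_{Q_0}=\det\big(T(A)\,e^{-T(A_r)}\cdots e^{-T(A_1)}\big),\\
\Delta_2(\bA)&=\det C_{Q_0}=\det\big(e^{T(A_1)}\cdots e^{T(A_r)}\,T(A^{-1})\big)
\end{align*}
are well-defined continuous functions on $\cR^r$. Maps on $\cR$ will be applied to $\bA$ componentwise. Conjugation by $U_n$ shows that
\begin{equation}\label{shift}
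\det B_{Q_n}=\Delta_1(\cU^n\bA),\qquad\det C_{Q_n}=\Delta_2(\cU^n\bA).
\end{equation}

\begin{lem}\label{l:one}
Let $X_j,Y_j$, $1\le j\le r$, be bounded operators on a Hilbert space such that each $X_j-Y_j$ is trace class with trace zero. Then $e^{X_1}\cdots e^{X_r}e^{-Y_r}\cdots e^{-Y_1}$ belongs to $I+\cC_1$ and has determinant one.
\end{lem}
\begin{proof}
The function $V(t)=e^{tX_1}e^{-tY_1}$ satisfies $V(0)=I$ and $V'(t)=e^{tX_1}(X_1-Y_1)e^{-tY_1}$, which is continuous in trace norm. Hence $V(t)\in I+\cC_1$. Since $\trace(V'V^{-1})=\trace(X_1-Y_1)=0$, we get $\det V(1)=1$. The general case follows by induction from
$e^{X_1}We^{-Y_1}=(e^{X_1}We^{-X_1})\,V(1)$.
\end{proof}

We come to the main step.

\begin{prop}\label{p:main}
For each $\bA\in\cR^r$ there is a constant $c$ such that for all $n_1<n_2$, with $P=P_{n_1,n_2}$,
\begin{multline}\label{main}
\left|\frac{\det PAP}{\exp\trace P(A_1+\dots+A_r)P}-\Delta_1(\cU^{n_1}\bA)\,\Delta_2(\cU^{n_2}\bA)\right|\\
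\le c\,\big\|\Gamma(\cU^{n_1}A,\,\cU^{n_1}A^{-1})\,Q_{n_2-n_1}\big\|_1 .
\end{multline}
\end{prop}
\begin{proof}
Put $Q=Q_{n_1}$, $R=Q_{n_2}$, and $K=QAQ^\perp A^{-1}R$. Conjugation by $U_{n_1}$ shows that the trace norm in \eqref{main} is $\|K\|_1$. Since $P$ has finite rank, the quotient in \eqref{main} is $\det B_P$. In view of \eqref{shift}, we have to prove that
\begin{equation}\label{goal}
|\det B_P-\det B_Q\det C_R|\le c\,\|K\|_1 .
\end{equation}
We work on $\im Q=\im P\oplus\im R$, where all off-diagonal blocks have finite rank. Let
\[
Z=\begin{pmatrix}E_P^{-1}&PA^{-1}R\\0&RA^{-1}R\end{pmatrix}.
\]
We compute the determinant of $T_Q(A)Z$ in two ways.

First, with $D=\diag(E_P,E_R)$,
\[
T_Q(A)Z=B_Q\cdot E_QD^{-1}\cdot DZ,\qquad
DZ=\begin{pmatrix}I&E_PPA^{-1}R\\0&C_R\end{pmatrix}.
\]
Lemma~\ref{l:one} applies to $E_QD^{-1}$ with $X_j=T_Q(A_j)$ and $Y_j=\diag(T_P(A_j),T_R(A_j))$, because $X_j-Y_j=PA_jR+RA_jP$ has finite rank and trace zero. Together with Lemma~\ref{l:trace}, this shows that all three factors lie in $I+\cC_1$ and that
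\begin{equation}\label{first}
\det\big(T_Q(A)Z\big)=\det B_Q\det C_R .
\end{equation}

Second, the right column of $Z$ is $QA^{-1}R$, and $QAQA^{-1}R=R-K$. Therefore
\[
T_Q(A)Z=\begin{pmatrix}B_P&0\\S&I\end{pmatrix}-K,\qquad S=RAP\,E_P^{-1}.
\]
Multiply on the right by $L=\left(\begin{smallmatrix}I&0\\-S&I\end{smallmatrix}\right)$, which has determinant one, and compare with \eqref{first}. We obtain the exact identity
\begin{equation}\label{exact}
\det B_Q\det C_R=\det\big(\diag(B_P,I)-KL\big).
\end{equation}
The bounds
\[
\|B_P-I\|_1\le2\mu se^{2s},\qquad\|L\|\le1+e^{2s},\qquad\|K\|_1\le\mu\|A\|_\cR\|A^{-1}\|_\cR
\]
do not depend on $n_1$ or $n_2$. Hence \eqref{goal} follows from \eqref{exact} and \eqref{lip}.
\end{proof}

\section{The three versions of the limit theorem}
\label{sec:4}

The first result is \cite[Thm.~5.3]{EZ} without the assumption that $\cR$ is rigid.

\begin{thm}[Abstract version of the limit theorem]\label{t:abstract}
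Let $\cR$ be a unital, suitable, and shift-invariant Banach algebra. Let $h_1,h_2$ be fractal for $\cR$ with associated maps $\cU_1,\cU_2$, and suppose that $h(n)=h_2(n)-h_1(n)$ is positive and tends to infinity. If $A=e^{A_1}\cdots e^{A_r}$ with $A_1,\dots,A_r\in\cR$, then
\[
\lim_{n\to\infty}
\frac{\det P_{h_1(n),h_2(n)}AP_{h_1(n),h_2(n)}}
{\exp\trace P_{h_1(n),h_2(n)}(A_1+\dots+A_r)P_{h_1(n),h_2(n)}}
=\det\mathcal B_1\det\mathcal B_2,
\]
where
\[
\mathcal B_1=T(\cU_1A)\,e^{-T(\cU_1A_r)}\cdots e^{-T(\cU_1A_1)},\qquad
\mathcal B_2=e^{T(\cU_2A_1)}\cdots e^{T(\cU_2A_r)}\,T(\cU_2A^{-1}).
\]
\end{thm}
\begin{proof}
Apply \eqref{main} with $n_i=h_i(n)$. By continuity, $\Delta_i(\cU^{h_i(n)}\bA)\to\Delta_i(\cU_i\bA)$. This limit is $\det\mathcal B_i$, since $\cU_i$ is a continuous unital homomorphism. By \eqref{suit}, the operators $\Gamma_n=\Gamma(\cU^{h_1(n)}A,\cU^{h_1(n)}A^{-1})$ converge in $\cC_1$ to $\Gamma_\infty=\Gamma(\cU_1A,\cU_1A^{-1})$. The orthogonal projections $Q_{h(n)}$ tend strongly to zero and $\Gamma_\infty$ is trace class, so
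\[
\|\Gamma_nQ_{h(n)}\|_1\le\|\Gamma_n-\Gamma_\infty\|_1+\|\Gamma_\infty Q_{h(n)}\|_1\to0 .
\]
Thus the right side of \eqref{main} tends to zero.
\end{proof}

Now let $\beta$ be admissible and compatible, and let $A=e^{A_1}\cdots e^{A_r}$ with $A_1,\dots,A_r\in\cW$. Let $a=\sum_\xi a_\xi e_\xi$ be the main diagonal of $A_1+\dots+A_r$. Its mean is $a_0$, and we put $G=e^{a_0}$. The functions in \eqref{intro} are
\begin{align*}
\Theta_{A,1}(\tau)&=e^{F_a(\tau)}\det\big(T(\cU^\tau A)\,e^{-T(\cU^\tau A_r)}\cdots e^{-T(\cU^\tau A_1)}\big)
=e^{F_a(\tau)}\Delta_1(\cU^\tau\bA),\\
\Theta_{A,2}(\tau)&=e^{-F_a(\tau)}\det\big(e^{T(\cU^\tau A_1)}\cdots e^{T(\cU^\tau A_r)}\,T(\cU^\tau A^{-1})\big)
=e^{-F_a(\tau)}\Delta_2(\cU^\tau\bA).
\end{align*}
The next result contains \cite[Thm.~6.4]{EZ}, where $\Xi$ is assumed to be at most countable.

\begin{thm}[Uniform version of the limit theorem]\label{t:uniform}
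Let $\beta$ be an admissible and compatible weight on a subgroup $\Xi$ of $\R/\Z$, and let $\alpha_1,\alpha_2\ge0$, $\alpha_1+\alpha_2=1$. Let $A=e^{A_1}\cdots e^{A_r}$ with $A_1,\dots,A_r\in\cW_{\alpha_1,\alpha_2}(APW(\Z,\Xi,\beta))$. Then $\Theta_{A,1}$ and $\Theta_{A,2}$ are continuous on $\HomXT$, and there is a constant $c'$ such that for all $n_1<n_2$,
\begin{equation}\label{uniform}
\left|\frac{\det P_{n_1,n_2}AP_{n_1,n_2}}{G^{n_2-n_1}}-\Theta_{A,1}(\tau_{n_1})\,\Theta_{A,2}(\tau_{n_2})\right|
\le c'\rho_{n_2-n_1}(A^{-1}).
\end{equation}
In particular, the left side tends to zero as $n_2-n_1\to\infty$, uniformly in $n_1$.
\end{thm}
\begin{proof}
The functions $F_a$, $\Delta_i$, and $\tau\mapsto\cU^\tau\bA$ are continuous, hence so is $\Theta_{A,i}$. By \eqref{trace} and $\cU^{\tau_n}=\cU^n$, the left side of \eqref{uniform} equals the left side of \eqref{main} times the bounded factor $|\exp(F_a(\tau_{n_1})-F_a(\tau_{n_2}))|$. By Proposition~\ref{p:W}(b), the right side of \eqref{main} is at most $c\,\|A\|_\cW\,\rho_{n_2-n_1}(A^{-1})$.
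\end{proof}

The last version is \cite[Thm.~5.4]{EZ}.

\begin{thm}[Fractal version of the limit theorem]\label{t:fractal}
In the setting of Theorem~\ref{t:uniform}, let $h_1,h_2$ be fractal for $\Xi$ with associated $\sigma_1,\sigma_2\in\HomXT$, and suppose that $h_2(n)-h_1(n)$ is positive and tends to infinity. Then
\[
\lim_{n\to\infty}\frac{\det P_{h_1(n),h_2(n)}AP_{h_1(n),h_2(n)}}{G^{h_2(n)-h_1(n)}}
=\Theta_{A,1}(\sigma_1)\,\Theta_{A,2}(\sigma_2).
\]
\end{thm}
\begin{proof}
Put $n_i=h_i(n)$ in \eqref{uniform}, and use $\tau_{h_i(n)}\to\sigma_i$ and the continuity of $\Theta_{A,i}$.
\end{proof}

\section{Special cases and remarks}
\label{sec:5}

{\bf Block Laurent operators.}\
Suppose that $A_1,\dots,A_r$ commute with $U_N$ for some $N\ge1$, and take $n_1=0$, $n_2=mN$ in \eqref{main}. The exponentials cancel in $B_{Q_0}C_{Q_0}$, so the two constants combine to Widom's constant $\det T(A)T(A^{-1})$. The error is at most $c\,\|\Gamma(A,A^{-1})Q_{mN}\|_1$, whether or not $T(A)$ is invertible.

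\bigskip
{\bf Arbitrary bounded diagonals.}\
The rank count in Proposition~\ref{p:W} does not use almost periodicity. It applies equally to the algebra of all $X=\sum_k(x^{(k)}I)U_k$ with $\sum_k\alpha(k)\|x^{(k)}\|_{l^\infty}<\infty$. For $A_1,\dots,A_r$ in this algebra, the left side of \eqref{main} therefore still tends to zero uniformly as $n_2-n_1\to\infty$. Almost periodicity serves only to evaluate the trace and to describe how the two constants depend on the endpoints.

\bigskip
{\bf Band operators and the almost Mathieu operator.}\
Suppose that the operator $A$ in Theorem~\ref{t:uniform} has bandwidth $w\ge1$; the exponents $A_j$ need not be band operators. Then the left side of \eqref{uniform} is exponentially small, by the familiar decay of inverses of band matrices \cite{DMS}. Indeed, in the notation of the proof of Proposition~\ref{p:main}, $QAQ^\perp$ has rank at most $w$, so $\|K\|_1\le w\|A\|\,\|Q^\perp A^{-1}R\|$. Put $\gamma=\|A\|^{-2}$ and choose $q\in(0,1)$ with $\|I-\gamma A^*A\|\le q$. Then
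\[
A^{-1}=\gamma\sum_{m\ge0}(I-\gamma A^*A)^mA^* ,
\]
and the $m$-th term contributes to $Q^\perp A^{-1}R$ only if $(2m+1)w>n_2-n_1$. Hence the error is $O(q^{(n_2-n_1)/(2w)})$. This applies to an almost Mathieu operator minus $\lambda I$ whenever that operator satisfies the hypotheses of Theorem~\ref{t:uniform}. We do not address the inverse closedness conjecture of \cite[Sect.~7.4]{EZ}, which bears on the range of such $\lambda$.

\end{document}
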